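\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{obs}[thm]{Observation}
\numberwithin{equation}{section}

\newcommand{\NN}{\mathbb N}
\newcommand{\cD}{\mathcal D}
\newcommand{\cU}{\mathcal U}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cF}{\mathcal F}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\Out}{Out}

\title[A star-comb lemma for any cardinality and connectivity]{A star-comb lemma for digraphs of any cardinality and connectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{connectivity, infinite digraph, butterfly minor, star, comb}

\begin{document}

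\begin{abstract}
Reich determined the unavoidable strongly connected butterfly minors that preserve countably many vertices of a given infinite set in a strongly connected digraph. We determine those that preserve $\kappa$ vertices, for every uncountable cardinal $\kappa$. There is one type if $\kappa$ is regular, there are two if $\kappa$ is singular of uncountable cofinality, and there are eleven if $\kappa$ has countable cofinality. All of them are necessary.

We then characterise the $k$-connected sets of size $\kappa$ in digraphs by butterfly minors, for all $k$ and all infinite $\kappa$. Up to the lengths of double paths, finitely many minors suffice if and only if $k=1$ or $\kappa$ is regular and uncountable. In all other cases we determine how many are needed.
\end{abstract}

\maketitle

\section{Introduction}

According to the star-comb lemma \cite[Lemma 8.2.2]{diestel}, a graph has just two ways of connecting infinitely many vertices:
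\begin{equation}\tag{$\ast$}
\parbox{0.85\textwidth}{\emph{Every infinite set of vertices of a connected graph contains the teeth of an infinite subdivided star or of a comb in that graph.}}
\end{equation}
A \emph{comb} consists of a ray, its \emph{spine}, and infinitely many disjoint, possibly trivial, paths that start on the spine and otherwise avoid it. Its \emph{teeth} are the last vertices of these paths. The teeth of a subdivided star are its leaves.

In graphs one can prescribe both the number of teeth and their connectivity. Halin \cite{halin} found the unavoidable substructures of $k$-connected graphs of uncountable regular order, and Oporowski, Oxley and Thomas \cite{oot} treated the countable case. Gollin and Heuer \cite{gh} characterised the $k$-connected sets of every infinite size by finitely many `typical' minors. At singular cardinals these include `frayed' stars and combs.

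For digraphs, B\"urger and Melcher \cite[Lemma 3.2]{bm} obtained a version of $(\ast)$ in terms of arborescences. Reich proved versions that keep strong connectivity, for finite digraphs in \cite{finite} and for infinite ones in \cite{infinite}. To state the latter, write $\cD(G)$ for the digraph that has a directed $2$-cycle in place of each edge of the graph $G$. If $G$ is a path, then $\cD(G)$ is a \emph{double path}. Reich's six types are as follows.
\begin{enumerate}[label=(R\arabic*)]
\item $\cD(S)$ for a subdivided star $S$ with $\aleph_0$ teeth.
\item A \emph{dominated directed ray}: an out-ray with an edge to its root from each of its other vertices, or the reverse of this digraph. All vertices are teeth.
\item A dominated directed ray with a non-trivial double path attached at each vertex. The far ends of these double paths are the teeth.
\item $\cD(C)$ for a comb $C$.
\item $\cD(C)$ with a directed triangle in place of each vertex of degree $3$ and each tooth of degree $2$ in $C$. The branches at that vertex are attached to distinct vertices of the triangle. If there are only two branches, the third vertex is the tooth.
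\item A \emph{chain of triangles}: an out-ray $c_1c_2\dots$, a disjoint in-ray $\dots a_2a_1$, directed triangles $a_ib_ic_i$, and a possibly trivial double path from each $b_i$ to a tooth.
\end{enumerate}
A vertex of a butterfly minor is identified with the root of its branch set, see Section~\ref{sec:prelim}.

\begin{thm}[Reich {\cite[Theorem 1.3 and Proposition 6.1]{infinite}}]\label{thm:reich}
If $U$ is an infinite set of vertices in a strongly connected digraph $D$, then $D$ has a butterfly minor of one of the types \textup{(R1)--(R6)} with all teeth in $U$. For each type there is a digraph of that type, with $U$ its set of teeth, in which every such minor has that same type.
\end{thm}

However large $U$ is, Theorem~\ref{thm:reich} preserves only countably many of its vertices. However highly connected they are, it preserves only their strong connectivity. We remove both restrictions, beginning with the first.

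For singular $\kappa$ we always write $\lambda:=\cf\kappa$ and fix regular cardinals $(\kappa_i)_{i<\lambda}$ with supremum $\kappa$ such that $\kappa_i>\lambda+\sup_{j<i}\kappa_j$. A \emph{simple bundle} from a vertex $s$ to a vertex $t$ consists of disjoint, possibly trivial, double paths. One end $x$ of each has edges $(s,x)$ and $(x,t)$, and the other end is a tooth. We allow $s=t$. In the types (F$j$) and (B$j$) below, the numbers of teeth of the bundles are distinct members of $(\kappa_i)_{i<\lambda}$, and the teeth are those of the bundles.
\begin{itemize}[leftmargin=3.2em]
\item[(S)] $\cD(S)$ for a subdivided star $S$ with $\kappa$ teeth.
\item[(F1)] $\cD(S)$ for a subdivided star $S$ with $\lambda$ leaves, with a simple bundle from each leaf to itself.
\item[(F$j$)] For $2\le j\le 6$: a digraph of type (R$j$) with a simple bundle from each of its teeth to itself.
\item[(B1)] A dominated directed ray with every edge of the ray replaced by a simple bundle.
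\item[(B2)] $\cD(R)$ for an undirected ray $R$, with infinitely many pairwise non-adjacent inner vertices $v$ split. This means that $v$ is replaced by a vertex $v^-$ with its in-edges, a vertex $v^+$ with its out-edges, and a simple bundle from $v^-$ to $v^+$.
\item[(B3)] $\cD(R)$ with infinitely many disjoint edges replaced by simple bundles.
\item[(B4)] A chain of triangles in which each $b_i$, together with its double path, is replaced by a simple bundle from $a_i$ to $c_i$.
\end{itemize}

\begin{thm}\label{thm:one}
Let $U$ be a set of $\kappa>\aleph_0$ vertices in a strongly connected digraph $D$. Then $D$ has a butterfly minor with $\kappa$ teeth, all in $U$, that is of type
\begin{enumerate}[label=\textup{(\alph*)}]
\item \textup{(S)} if $\kappa$ is regular,
\item \textup{(S)} or \textup{(F1)} if $\aleph_0<\cf\kappa<\kappa$,
\item \textup{(S)}, \textup{(F1)--(F6)} or \textup{(B1)--(B4)} if $\cf\kappa=\aleph_0$.
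\end{enumerate}
For no $\kappa$ can any of these types be omitted.
\end{thm}

We turn to higher connectivity and fix an integer $k\ge1$. A set $U$ of at least $k$ vertices is \emph{$k$-connected} in $D$ if, for any two subsets of $U$ of the same size $\ell\le k$, there are $\ell$ disjoint directed paths from the first to the second.

To \emph{stretch} a digraph is to replace some of its $2$-cycles by double paths with new inner vertices. A \emph{petal} is a stretching of a strongly connected digraph on at most $300k$ \emph{old} vertices. One old vertex is its tooth, and edges from or to the outside are attached only at old vertices. A \emph{bundle} from a $k$-set $S$ to a $k$-set $T$ consists of disjoint petals, each with one edge from every vertex of $S$ and one edge to every vertex of $T$.

A \emph{centre} is the union of $2k$ \emph{channels}: disjoint $P_1,\dots,P_k$, each an out-ray or a single vertex, and disjoint $Q_1,\dots,Q_k$, each an in-ray or a single vertex. Some of the rays are designated as \emph{inner}, and we require the following.
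\begin{enumerate}[label=(C\arabic*)]
\item Unless $P_i$ and $Q_j$ are both inner, they are disjoint if $i\ne j$, and they meet precisely in their common root if $i=j$.
\item No proper subgraph of the union of the inner rays contains disjoint out-rays and disjoint in-rays with the same roots as the inner ones.
\end{enumerate}
A \emph{blueprint} is a digraph $\Gamma$ whose nodes are the $2k$ channels and one further node $\tau$. In $\Gamma$, every $P_i$ and every inner ray must reach $\tau$, and $\tau$ must reach every $Q_j$ and every inner ray. A one-vertex $P_i$ has no in-edge, a one-vertex $Q_j$ has no out-edge, and no edge joins two one-vertex channels. Borrowing the terminology of \cite{gh}, we call the following digraphs \emph{$(k,\kappa)$-typical}.
\begin{description}
\item[If $\kappa=\aleph_0$] Take a centre and a blueprint $\Gamma$. For each edge $(C,C')$ of $\Gamma-\tau$ such that $C\cap C'$ is finite, add infinitely many edges from $C$ to $C'$, called \emph{rungs}. Then add infinitely many disjoint petals, each with one edge from every in-neighbour of $\tau$ and one edge to every out-neighbour of $\tau$. If a ray is the only neighbour of $\tau$, we may instead declare infinitely many of its vertices to be the teeth. A root is used only by edges for a one-vertex channel, and every other vertex of the centre by at most one rung or petal.
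\item[If $\kappa$ is regular and uncountable] Take a bundle of $\kappa$ petals from a $k$-set to itself.
\item[If $\kappa$ is singular] For each $i<\lambda$ take a bundle of $\kappa_i$ petals from a $k$-set $S_i$ to a $k$-set $T_i$, all petals being disjoint from each other and from the rest. Take as channels $k$ disjoint paths or out-rays starting in $T_0$, and $k$ disjoint paths or in-rays ending in $S_0$, all finite if $\lambda>\aleph_0$. For $0<i<\lambda$ add $k$ disjoint $T_0$--$S_i$ paths that begin along the former channels, and $k$ disjoint $T_i$--$S_0$ paths that end along the latter. The remaining parts of these $2k$ paths form the $i$th \emph{arm}. Distinct arms meet only in the far ends of finite channels.
\end{description}

\begin{thm}\label{thm:two}
Let $k\ge1$, let $\kappa$ be an infinite cardinal and let $U$ be a set of vertices of a digraph $D$. Then $U$ has a $k$-connected subset of size $\kappa$ if and only if $D$ has a $(k,\kappa)$-typical butterfly minor with all teeth in $U$.
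\end{thm}

Theorem~\ref{thm:two} does not specify the pattern in which inner rays cross, or how channels and arms intersect, and we do not claim that its list is irredundant. In view of \cite{gh} one would hope for a finite list, at least up to stretching. Our last result decides when there is one.

Let $b(k,\kappa)$ be the least size of a set $\cH$ of digraphs with teeth that has the following property. Whenever $U$ is a $k$-connected set of size $\kappa$ in a digraph $D$, some stretching $H$ of a member of $\cH$ is a butterfly minor of $D$ whose teeth form a subset of $U$ of size $\kappa$ that is $k$-connected in $H$.

\begin{thm}\label{thm:three}
If $k=1$, or if $\kappa$ is regular and uncountable, then $b(k,\kappa)$ is finite. Otherwise $b(k,\kappa)=\aleph_0$ if $\cf\kappa>\aleph_0$, and $b(k,\kappa)=2^{\aleph_0}$ if $\cf\kappa=\aleph_0$.
\end{thm}

Section~\ref{sec:prelim} collects basic facts. In Section~\ref{sec:bundles} we construct bundles, which we combine with Theorem~\ref{thm:reich} in Section~\ref{sec:one} to find the minors of Theorem~\ref{thm:one}. Section~\ref{sec:centre} constructs the channels, and Section~\ref{sec:two} proves Theorem~\ref{thm:two}. The necessity of all types in Theorem~\ref{thm:one} is shown in Section~\ref{sec:nec}, and Theorem~\ref{thm:three} in Section~\ref{sec:three}.

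\section{Preliminaries}\label{sec:prelim}

Our notation follows \cite{diestel}. Digraphs have no loops or parallel edges. Paths, walks and cycles in digraphs are directed, and a \emph{ray} is an out-ray or an in-ray. For a vertex $x$ on a ray $R$, we write $Rx$ for the segment between the root and $x$. A \emph{leaf} is a vertex with only one neighbour. A \emph{linkage} from a finite set $A$ to a set $B$ of the same size consists of $|A|$ disjoint $A$--$B$ paths. We use Menger's theorem only for finitely many paths.

\subsection{Butterfly minors}
As in \cite{akkw,infinite}, a \emph{model} of $H$ in $D$ assigns disjoint \emph{branch sets} to the vertices of $H$. Each branch set is the union of an in-arborescence and an out-arborescence, its \emph{in-tree} and \emph{out-tree}, which share only their root. Each edge $(u,v)$ of $H$ is assigned an edge of $D$ from the out-tree of $u$ to the in-tree of $v$. If a model exists, then $H$ is a \emph{butterfly minor} of $D$, and we identify the vertices of $H$ with their roots.

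This relation is transitive. Disjoint paths, cycles or rays in $H$ lift to disjoint ones in $D$, so a set that is $k$-connected in $H$ is $k$-connected in $D$. If $H$ is strongly connected, we assume that unused branches of the trees have been deleted. Then the union of the model is strongly connected too.

\begin{obs}\label{obs:rigid}
Consider degrees in the union of a model. A vertex of out-degree at least $2$ lies in an out-tree, and a vertex of in-degree at least $2$ lies in an in-tree. Hence a vertex with both properties is a root, and no branch set contains a non-trivial path from a vertex of the first kind to one of the second. \qed
\end{obs}

\subsection{Laced paths and petals}
Two paths are \emph{laced} if they traverse the components of their intersection in opposite orders. Given paths $P$ and $Q$, there is a path in $P\cup Q$ that has the same ends as $Q$ and is laced with $P$ \cite[Lemma 4.3]{hatzel}. The last assertion of the next lemma is essentially Reich's observation in \cite{infinite} that laced paths contract to double paths.

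\begin{lem}\label{lem:petal}
Let $u$ be a vertex of a finite digraph $G$. Let $A$ be a set of at most $2k$ vertices that reach $u$, and let $B$ be a set of at most $2k$ vertices that $u$ reaches. Then $G$ contains a model of a petal with tooth $u$ in which $A$ is covered by the in-trees, and $B$ by the out-trees, of old vertices. If $|A|=|B|=1$, we can take a possibly trivial double path ending in $u$, with $A\cup B$ in the branch set of its other end.
\end{lem}

\begin{proof}
Let $C$ be the strong component of $u$. No vertex outside $C$ both reaches $u$ and is reached from $u$. So we can join $A$ to $C$ by disjoint in-arborescences, and $C$ to $B$ by disjoint out-arborescences, which meet $C$ only in their roots and are disjoint outside $C$. Call these roots and $u$ \emph{terminals}. There are $r\le 5k$ of them.

Let $F$ be a strongly connected butterfly minor of $C$ that contains all terminals and has as few vertices and edges as possible. It suffices to show that $F$ is a petal in which the terminals are old. Every other vertex of $F$ has in-degree and out-degree at least $2$, as otherwise it could be absorbed into the branch set of a neighbour.

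Start with $u$ and add the missing terminals one at a time. For each, add an \emph{ear}, consisting of a path to it from the digraph built so far and a path back, which are laced outside that digraph. By minimality the result is $F$. Mark the terminals and the two attachment vertices of each ear, at most $3r$ vertices in total. An unmarked vertex $v$ has all its edges in one ear, so it is a trivial component of the intersection of the two paths of that ear. If all neighbours of $v$ are unmarked too, then lacing implies that $v$ has exactly two neighbours and forms a $2$-cycle with each.

Every vertex has at most four edges in the ear that created it, and the ears have at most $2r$ attaching edges in total. So at most $17r$ vertices are marked or have a marked neighbour, and they are incident with at most $70r$ edges. The other vertices therefore form at most $18r$ double paths. Shortening each of these to at most two vertices shows that $F$ is a stretching of a digraph on at most $53r\le 300k$ vertices.

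If $|A|=|B|=1$, take laced paths $P$ from $A$ to $u$ and $Q$ from $u$ to $B$. Let $I_0,\dots,I_\ell=\{u\}$ be the components of $P\cap Q$ in their order on $P$, and take their first vertices as roots. Use the part of $P$ before $I_0$ as the in-tree of $I_0$. Put every other vertex of $P\cup Q$ into the out-tree of the last $I_j$ that its path has met. This is a model of the desired double path.
\end{proof}

\section{Constructing bundles}\label{sec:bundles}

In this section $U$ is an infinite $k$-connected set in $D$.

\begin{lem}\label{lem:giant}
For every set $X$ of fewer than $k$ vertices, some strong component $C_X$ of $D-X$ contains all but at most $3k-3$ vertices of $U$.
\end{lem}

\begin{proof}
Order the strong components of $D-X$ linearly so that all edges between them point forwards, and refine this to a linear order of $U\setminus X$. All but at most $2k-2$ elements have at least $k-1$ predecessors and at least $k-1$ successors. Let $u<u'$ be two such elements. Then $X$ misses one of $k$ disjoint paths from $k$ elements $\ge u'$ to $k$ elements $\le u$. So $u$ and $u'$ lie in the same component.
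\end{proof}

A vertex $s$ \emph{feeds} a set $W$ if there are paths from $s$ to all vertices of $W$ that pairwise meet only in $s$. A vertex \emph{absorbs} $W$ if it feeds $W$ in the reverse digraph. Both properties pass to subsets of $W$.

\begin{lem}\label{lem:ports}
Let $W\subseteq U$ have regular uncountable size. Then there are $W'\subseteq W$ of the same size, a finite set $S$ of vertices feeding $W'$, and a finite set $T$ of vertices absorbing $W'$, such that $S$ and $T$ both meet $C_X$ whenever $|X|<k$.
\end{lem}

\begin{proof}
We process finitely many sets $Y$ of fewer than $k$ vertices, starting with $\emptyset$. To process $Y$, take an out-arborescence in $C_Y$ that contains $W\cap C_Y$ and in which every vertex reaches $W$. As $|W|$ is regular and uncountable, some vertex $s_Y$ has $|W|$ children. So we can shrink $W$, keeping its size, such that $s_Y$ feeds it. Shrink it again such that some $t_Y\in C_Y$ absorbs it. Choose a finite strongly connected $G_Y\subseteq C_Y$ containing $s_Y$, $t_Y$ and $3k$ vertices of $U$. If $|Y|<k-1$, schedule the sets $Y\cup\{y\}$ with $y\in G_Y$ for processing.

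This procedure ends after finitely many steps. Let $W'$ be the final $W$, and let $S$ and $T$ consist of all $s_Y$ and all $t_Y$, respectively. Given $X$ with $|X|<k$, let $Y\subseteq X$ be a maximal processed set. Then $X$ misses $G_Y$, so $G_Y\subseteq C_X$.
\end{proof}

By Menger's theorem, any two outcomes $(S,T)$ and $(S',T')$ of Lemma~\ref{lem:ports}, equal or not, admit $k$ disjoint $T$--$S'$ paths.

\begin{lem}\label{lem:bundle}
Let $S$ and $T$ be $k$-sets whose vertices feed and absorb, respectively, an uncountable set $W$. Let $Y\supseteq S\cup T$ with $|Y|<|W|$. Then $D$ contains a model of a bundle from $S$ to $T$ with $|W|$ teeth in $W$, in which the branch sets of $S\cup T$ are trivial and all others avoid $Y$. If $k=1$, the bundle can be chosen simple.
\end{lem}

\begin{proof}
Choose the petals recursively. At each step fewer than $|W|$ vertices lie in $Y$ or have been used. Hence for some $u\in W$ its $2k$ paths from $S$ and to $T$ avoid all these vertices, apart from their ends in $S\cup T$. Delete these ends and apply Lemma~\ref{lem:petal} to the union of the paths.
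\end{proof}

\begin{cor}\label{cor:regular}
If $\kappa=|U|$ is regular and uncountable, then $D$ has a $(k,\kappa)$-typical butterfly minor with all teeth in $U$. If $k=1$, it can be chosen of type \textup{(S)}.
\end{cor}

\begin{proof}
Apply Lemma~\ref{lem:ports} to $U$ and take $k$ disjoint $T$--$S$ paths. Shrink $T$ and $S$ to their ends, and apply Lemma~\ref{lem:bundle} with $Y$ their vertex set. Then make each of the paths the out-tree of its first vertex.
\end{proof}

As in \cite{gh}, we approach a singular cardinal along a cofinal sequence of regular ones. Whenever we keep only $\lambda$ of the indices $i<\lambda$, we can renumber them in increasing order and shrink the corresponding sets or bundles to the sizes $\kappa_i$.

\begin{lem}\label{lem:skeleton}
Let $\kappa=|U|$ be singular. Then $D$ has a butterfly minor that consists of a digraph $D_0$ and, for each $i<\lambda$, a bundle of $\kappa_i$ petals from $S_i$ to $T_i$ with teeth in $U$. Here $D_0$ is the union of a linkage from $T_0$ to $S_i$ and a linkage from $T_i$ to $S_0$ for each $0<i<\lambda$. All petals are disjoint from each other and from $D_0$. If $k=1$, the bundles can be chosen simple.
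\end{lem}

\begin{proof}
For each $i$, apply Lemma~\ref{lem:ports} to a subset of $U$ of size $\kappa_i$ to obtain $S_i$ and $T_i$. For $i>0$ choose $k$ disjoint $T_0$--$S_i$ paths and $k$ disjoint $T_i$--$S_0$ paths. Keep $0$ and $\lambda$ further indices for which these use the same $k$-subsets of $T_0$ and $S_0$. Shrink all $S_i$ and $T_i$ to the $k$-sets used, and let $D_0$ be the union of the paths. Now apply Lemma~\ref{lem:bundle} for each $i$ in turn, with $Y$ consisting of $D_0$ and the earlier models. The choice of $\kappa_i$ ensures that $|Y|<\kappa_i$.
\end{proof}

\section{Proof of Theorem~\ref{thm:one}}\label{sec:one}

Here we find the minors; their necessity is shown in Section~\ref{sec:nec}. Part (a) is Corollary~\ref{cor:regular}, so let $\kappa$ be singular. By Lemma~\ref{lem:skeleton} we may assume that $D$ consists of $D_0$ and simple bundles $B_i$ from $s_i$ to $t_i$. Pick a path $s_im_it_i$ in each $B_i$, and let $D_1$ be the union of $D_0$ and these paths. Then $D_1$ is strongly connected. We apply Theorem~\ref{thm:reich} to $D_1$ and the set of all $m_i$ if $\lambda=\aleph_0$, and part (a) otherwise. This gives a butterfly minor $H$ of $D_1$ with $\lambda$ teeth among the $m_i$.

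A tooth $m_i$ of $H$ can be \emph{traded} for $B_i$ as follows. If $m_i$ has only one in-neighbour in $H$, then its in-tree is a path. We move this path, without $m_i$, to the out-tree of that in-neighbour. If $m_i$ has several in-neighbours, then its in-tree is non-trivial, since $m_i$ has in-degree $1$ in $D_1$. Deleting $m_i$ from it leaves an in-arborescence rooted at $s_i$. We make this the branch set of a new vertex $m_i^-$, which takes over the in-edges. We treat the out-tree symmetrically, possibly creating a vertex $m_i^+$. Now $s_i$ lies in an out-tree and $t_i$ in an in-tree, so $m_i$ can be replaced by all of $B_i$. Any set of pairwise non-adjacent teeth can be traded simultaneously.

Suppose first that $\lambda$ teeth of $H$ are leaves. Trading such a tooth $m_i$ gives a bundle from its neighbour $y_i$ to itself. If $\lambda$ of the $y_i$ coincide, their bundles form a digraph of type (S). Otherwise $\lambda$ of them are distinct. The digraph $H$ without the traded leaves is strongly connected, and we apply Theorem~\ref{thm:reich} or part (a) to it and the $y_i$. Attaching the bundles at the teeth of the resulting minor yields one of the types (F1)--(F6), and it yields (F1) if $\lambda>\aleph_0$.

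In the remaining case $\lambda=\aleph_0$ and infinitely many teeth of $H$ are not leaves. So $H$ is of type (R2), (R4), (R5) or (R6).
\begin{description}
\item[If $H$ is of type (R2)] By symmetry let its ray be an out-ray $v_0v_1\dots$. Trade $v_2,v_4,\dots$. The remaining edges of the ray have heads of in-degree $1$. Contracting them gives type (B1).
\item[If $H$ is of type (R4)] Delete everything off the spine, and trade infinitely many pairwise non-adjacent teeth that are inner vertices of the spine. This gives type (B2).
\item[If $H$ is of type (R5)] Trade the teeth that lie on triangles. Delete the double paths that lead from the spine to the other teeth, and suppress the triangle vertices at which they were attached. This gives type (B3).
\item[If $H$ is of type (R6)] Trade all $b_i$ that are teeth. For every other $i$, delete $b_i$, its double path and the edge $(c_i,a_i)$. Delete everything before the first bundle and suppress the subdivision vertices of the two rays. This gives type (B4). \qed
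\end{description}

\section{Constructing the centre}\label{sec:centre}

\subsection{Countable sets}
Let $U$ be a countably infinite $k$-connected set in $D$. We may assume that $D$ is countable. Fix a free ultrafilter $\cU$ on $U$. For a finite set $X$, let $\Out(X)$ be the set of vertices that reach $\cU$-many vertices of $U$ in $D-X$. We say that $X$ \emph{separates} $A$ if $A\cap\Out(X)=\emptyset$. Let $Y$ be finite too. Considering the last vertices in $Y$ of $\cU$-many paths gives the following.
\begin{equation}\label{eq:last}
\parbox{0.85\textwidth}{If $v\in\Out(X)\setminus\Out(X\cup Y)$, then in $D-X$ the vertex $v$ reaches some $y\in Y$ with $y\in\Out((X\cup Y)\setminus\{y\})$.}
\end{equation}
A vertex $v$ \emph{leads to $\cU$} if $v\in\Out(X)$ for all finite $X\not\ni v$. A ray \emph{leads to $\cU$} if, for every finite $X$, infinitely many of its vertices lie in $\Out(X)$. In that case all but finitely many do, as one can follow a tail that avoids $X$. So if two rays meet infinitely often and one leads to $\cU$, then so does the other. \emph{Coming from $\cU$} is defined in the same way in the reverse digraph.

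We need a Menger-type lemma. For related results on rays and ends see \cite{carmesin,hh,menger}.

\begin{lem}\label{lem:menger}
Let $A$ be a finite set that no smaller set separates. Then there are disjoint paths or out-rays, one starting at each vertex of $A$, such that each of the rays, and the last vertex of each of the paths, leads to $\cU$.
\end{lem}

\begin{proof}
Let $N:=|A|$. Call a pair $(B,Z)$ of disjoint finite sets \emph{good} if $|B|=N$ and no set $X\cup Z$ with $|X|<N$ separates $B$. Starting with $(A,\emptyset)$, we go through the vertices $v$ of $D$ in a sequence and update the current good pair $(B,Z)$ so that afterwards $v\in B\cup Z$.

If $v\in B\cup Z$ we do nothing. If $(B,Z\cup\{v\})$ is good, we take this pair. Otherwise there is a set $B'\ni v$ of exactly $N$ vertices outside $Z$ such that $B'\cup Z$ separates $B$. By \eqref{eq:last}, every set that meets all $B$--$B'$ paths in $D-Z$ separates $B$ together with $Z$. So $D-Z$ contains a linkage $L$ from $B$ to $B'$. We take the pair $(B',Z')$ with $Z':=Z\cup(V(L)\setminus B')$.

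To see that this pair is good, let $|X|<N$. Some vertex of $B$ lies in $\Out(X\cup Z)$. By \eqref{eq:last} there is $y\in V(L)$ with $y\in\Out((X\cup Z\cup V(L))\setminus\{y\})$. The vertices of $L$ outside $B'$ are reachable from $B$ in $D-(B'\cup Z)$, so they are not in $\Out(B'\cup Z)$. Hence $y\in B'\cap\Out(X\cup Z')$.

The linkages $L$ concatenate to disjoint paths or out-rays. At every stage, each $b\in B$ lies in $\Out((B\cup Z)\setminus\{b\})$. As the sets $B\cup Z$ increase to $V(D)$, the lemma follows.
\end{proof}

\begin{lem}\label{lem:hub}
There are a finite subgraph $K$, a finite family $\cP$ of disjoint out-rays and single vertices that lead to $\cU$, and a finite family $\cQ$ of disjoint in-rays and single vertices that come from $\cU$, with the following property. Whenever $|X|<k$, there are $Q\in\cQ$, $P\in\cP$ and a path in $K$ from the root of $Q$ to the root of $P$, all three avoiding $X$.
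\end{lem}

\begin{proof}
Let $A_1,\dots,A_k$ be disjoint $k$-subsets of $U$ with union $A$. Let $S$ be a smallest set that separates $A$. By \eqref{eq:last} every set that separates $S$ also separates $A$, so Lemma~\ref{lem:menger} applies to $S$. Let $\cP$ consist of the resulting rays and the last vertices of the resulting paths. All vertices of these rays and paths lie in $S\cup\Out(S)$.

Since $U$ is $k$-connected, no set of fewer than $k$ vertices separates $A_i$. So there are $k$ disjoint $A_i$--$S$ paths. Apart from their last vertices they avoid $S\cup\Out(S)$. They therefore extend to $k$ disjoint paths or rays that start in $A_i$ and end with members of $\cP$. Obtain $\cQ$ in the same way from the reverse digraph. Let $K$ be the union of all finite paths chosen so far and a linkage for each ordered pair of $k$-subsets of $A$.

Let $|X|<k$. Each $A_i$ contains a vertex $a_i$ that reaches in $K-X$ the root of a member of $\cP$ avoiding $X$. Similarly, it contains a vertex $a_i'$ that is reached in $K-X$ from the root of a member of $\cQ$ avoiding $X$. Finally, $X$ misses a path of the linkage from $\{a_1',\dots,a_k'\}$ to $\{a_1,\dots,a_k\}$.
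\end{proof}

\begin{lem}\label{lem:centre}
After at most $k$ disjoint finite paths have been butterfly contracted, $D$ contains a centre in which all $P_i$ and all inner rays lead to $\cU$, and all $Q_j$ and all inner rays come from $\cU$.
\end{lem}

\begin{proof}
Take $K,\cP,\cQ$ from Lemma~\ref{lem:hub}. Call a member of $\cP\cup\cQ$ \emph{crossing} if it meets a member of the other family infinitely often. Crossing rays both lead to and come from $\cU$. Let $\cP$ have $p$ and $\cQ$ have $q$ crossing members. Add to $K$ all roots and all finite intersections of two members. On each ray $C\in\cP\cup\cQ$ choose a \emph{terminal} $y_C$ such that the tail from $y_C$ avoids $K$. A one-vertex member is its own terminal.

Consider the union of $K$ and the segments $Cy_C$ of all $C\in\cQ$ and all non-crossing $C\in\cP$. It contains at least $k-p$ disjoint paths from the terminals of $\cQ$ to the terminals of the non-crossing members of $\cP$. Indeed, a separator of size less than $k-p$, together with one vertex from each crossing ray of $\cP$, would contradict Lemma~\ref{lem:hub}. Extend those paths that start at the terminal of a crossing ray by the tail of that ray. We obtain a family $\cF$ of at least $k-p$ disjoint paths and in-rays, which end at terminals of non-crossing members of $\cP$. Symmetrically there is a family $\cB$ of at least $k-q$ disjoint paths and out-rays, which start at terminals of non-crossing members of $\cQ$.

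We merge $\cF$ and $\cB$ as in Pym's linkage theorem \cite{pym}, by an argument like that of Diestel and Thomassen \cite{dt}. Each $F\in\cF$ keeps a final segment $F'$, initially all of $F$. Suppose that the first vertex $b$ of some $B\in\cB$ in $\bigcup_{F}F'$ is not the first vertex of the segment $F'$ containing it. Then we shorten this $F'$ so that it starts at $b$. This happens only finitely often, as $F'$ is finite after its first change.

In the end, each $B\in\cB$ either avoids $\bigcup_F F'$ or first meets it at the first vertex $b$ of some $F'$. Every shortened $F'$ is met in this way. Take the concatenations $BbF'$, together with the members of $\cB$ and $\cF$ that are not involved in any of them. These are disjoint. Their first vertices include those of $\cB$, and their last vertices include those of $\cF$. Wherever one of them starts or ends at the terminal of a non-crossing ray, extend it by the tail of that ray, which meets nothing else that we have used.

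We now have $\ell$ disjoint paths, rays or double rays, which we call \emph{lines}. Each line begins with a tail of a member of $\cQ$ and ends with a tail of a member of $\cP$, where a single vertex counts as its own tail. At least $k-p$ lines end with a non-crossing member. Hence at least $p-(\ell-(k-p))=k-\ell$ crossing rays of $\cP$ end no line. Similarly, at least $k-\ell$ crossing rays of $\cQ$ begin no line.

Keep $\min(k,\ell)$ lines. Contract each finite one by making it the out-tree of its first vertex. The resulting vertex leads to and comes from $\cU$, and no other such property is affected. Split each line at a vertex into channels $Q_i$ and $P_i$, using its first or last vertex if it has one. If $\ell<k$, take tails of $k-\ell$ unused crossing rays of each family as the remaining channels. Choose these tails so far out that they avoid every channel that they would meet only finitely often. Designate as inner all rays that both lead to and come from $\cU$. Then (C1) holds.

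The union $G$ of the inner rays is locally finite. By K\H{o}nig's Infinity Lemma, containing disjoint out-rays and disjoint in-rays with the given roots is preserved under intersections of chains of subgraphs of $G$. So $G$ has a minimal subgraph with this property, and we replace the inner rays by its rays. This gives (C2). The old in-rays are disjoint, so their union contains no out-ray. Hence each new out-ray meets an old inner out-ray infinitely often, and so it leads to and comes from $\cU$. The same holds for the new in-rays. Finally, the other channels meet $G$ only in roots that have in-degree or out-degree $0$ in $G$. So (C1) is preserved.
\end{proof}

\subsection{Sequences of linkages}
For singular cardinals of countable cofinality we need channels that extend to whole linkages. We reroute onto rays by Menger's theorem in the usual way, compare \cite{hh}.

\begin{lem}\label{lem:sequence}
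Let $L_n$ be a linkage from a $k$-set $A$ to a $k$-set $S_n$, for each $n\in\NN$. Then there are an infinite set $I\subseteq\NN$ and disjoint paths or out-rays $P_1,\dots,P_k$ starting in $A$ with the following property. For every finite set $F$ and all but finitely many $n\in I$, there is a linkage from $A$ to $S_n$ with paths $P_jx_jM_j$, where $M_j$ meets $F$ at most in the last vertex of a finite $P_j$.
\end{lem}

\begin{proof}
Let $L_n^j$ be the path of $L_n$ that starts at the $j$th vertex $a_j$ of $A$. Pass to a subsequence $I$ in which every vertex of $L_n$ either lies in no later linkage or, for some $j$, lies on $L_m^j$ for all $m>n$. In the second case it has \emph{colour} $j$. We may also assume that any two vertices of colour $j$ appear in the same order on all but finitely many $L_m^j$. Choose an increasing sequence $a_j=v_j^0,v_j^1,\dots$ that is cofinal in this order. It is finite if there is a last vertex of colour $j$.

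For all $j$ and $t$ choose $k$ \emph{segments} $v_j^tL_n^jv_j^{t+1}$ from paths $L_n^j$ that contain $v_j^0,\dots,v_j^{t+1}$ in this order, using no $n$ twice. Every vertex lies in only finitely many segments. Let $G_j$ be the union of $a_j$ and the segments for $j$, and let $V_j$ be its set of vertices of colour $j$. A vertex outside $V_j$ lies in at most one segment of $G_j$. Therefore:
\begin{equation}\label{eq:seg}
\parbox{0.85\textwidth}{If $|X|<k$ and $X\cap V_j=\emptyset$, then for each $t$ some segment from $v_j^t$ to $v_j^{t+1}$ avoids $X$.}
\end{equation}

Join $j$ to $j'$ if $G_j\cap G_{j'}$ is infinite, and call the components of this graph \emph{classes}. If $G_j$ is finite, then $\{j\}$ is a class, and we let $R_j$ be the last vertex of colour $j$. Let $J$ be any other class. By \eqref{eq:seg}, Menger's theorem and K\H{o}nig's Infinity Lemma, $\bigcup_{j\in J}G_j$ contains disjoint out-rays $R_j$ for $j\in J$. Passing to tails, we may assume that they avoid all $G_{j'}$ with $j'\notin J$.

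For $j,j'\in J$ there are paths from $R_j$ to vertices $v_{j'}^t$ with arbitrarily large $t$, and paths from such vertices to $R_j$, that avoid any given finite set. Indeed, $R_j$ meets some $G_i$ with $i\in J$ infinitely often, and one can move forwards along late segments, changing between the $G_i$ at common vertices. We call these paths \emph{connectors}.

The sets $\bigcup_{j\in J}(V_j\cup V(R_j))$ are disjoint for distinct classes $J$. If $|X|<k$, one of them contains fewer than $|J|$ vertices of $X$. So:
\begin{equation}\label{eq:class}
\text{Some class contains $j$ and $j'$ such that $X$ avoids $R_j$ and $V_{j'}$.}
\end{equation}

For all $j,j'$ in a common class of rays, choose $k$ disjoint connectors from $G_{j'}$ to $R_j$. Let $K$ consist of these, the segments of each $G_{j'}$ up to their starting vertices, and all finite $G_j$. Choose $y_j$ on each ray $R_j$ beyond $K$, put $y_j:=R_j$ otherwise, and add the paths $R_jy_j$ to $K$. By \eqref{eq:seg} and \eqref{eq:class}, no set of fewer than $k$ vertices separates $A$ from the $y_j$ in $K$. So $K$ contains a linkage from $A$ to the $y_j$. Extending its paths by the tails of the $R_j$ gives the $P_j$, numbered so that $P_j$ contains $y_j$.

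Now let $F$ be given. On each ray $R_j$ choose $x_j$ beyond $y_j$ and beyond $F$, and put $x_j:=R_j$ otherwise. Let $Y$ be the union of $F$ and all $P_jx_j$ and $R_jx_j$. For all $j,j'$ in a common class of rays, choose $k$ disjoint connectors from $R_j$ to $G_{j'}$ that avoid $Y$ and end so late that all further segments avoid $Y$. Let $K'$ consist of these, the vertices $x_j$, and the parts of the rays $R_j$ from $x_j$ to the connectors.

If $G_j$ is infinite, choose $w_j=v_j^t$ later than all vertices of colour $j$ in $Y\cup K'$. Otherwise put $w_j:=x_j$. Obtain $K''$ from $K'$ by adding the segments of each infinite $G_j$ from the ends of the connectors up to $w_j$. For all large $n\in I$, the path $w_jL_n^j$ meets $K''$ only in vertices of colour $j$, and it meets $Y\cup K'$ at most in $x_j=w_j$. Hence the counting behind \eqref{eq:class} still applies if we replace $R_j$ by its part in $K'$, and $V_j$ by $(V_j\cap K'')\cup V(w_jL_n^j)$. So no set of fewer than $k$ vertices separates the $x_j$ from $S_n$ in $K''\cup\bigcup_jw_jL_n^j$. This digraph meets $Y$ only in the $x_j$, and Menger's theorem provides the paths $M_j$ in it.
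\end{proof}

\section{Proof of Theorem~\ref{thm:two}}\label{sec:two}

\subsection{Finding a typical minor}
We may assume that $U$ is $k$-connected and has size $\kappa$. Regular uncountable $\kappa$ are covered by Corollary~\ref{cor:regular}.

\begin{description}
\item[If $\kappa$ is singular] Start with Lemma~\ref{lem:skeleton}. If $\lambda=\aleph_0$, apply Lemma~\ref{lem:sequence} in $D_0$ to the linkages from $T_0$ to $S_i$. Then apply it in the reverse of $D_0$ to the linkages from $T_i$ to $S_0$ with $i\in I$. This gives the channels. Choose infinitely many indices and their arms recursively, with $F$ the vertex set of the earlier arms.

If $\lambda>\aleph_0$, the $\Delta$-system lemma lets us assume that the finite digraphs formed by the two linkages of an index $i>0$ pairwise intersect in the same vertex set $Z\supseteq S_0\cup T_0$. We may further assume that the last vertices in $Z$ of the paths from $T_0$, and the first vertices in $Z$ of the paths to $S_0$, do not depend on $i$. Take as channels the parts of these paths between these vertices and $T_0$ or $S_0$, for one index $i>0$, and discard this index. For all other indices, the remaining parts of the paths are the arms.

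\item[If $\kappa=\aleph_0$] Take the centre $\Sigma$ from Lemma~\ref{lem:centre}. Let $Y_0$ consist of its roots and all finite intersections of two of its rays. By \emph{routes} for a vertex $u$ we mean a path to $u$ from each $P_i$ and each inner ray, and a path from $u$ to each $Q_j$ and each inner ray. When we say that routes avoid a set, we exempt a one-vertex channel as the end of its own route. For every finite set, $\cU$-many $u\in U$ have routes that avoid it. So we can choose $u_1,u_2,\ldots\in U$ with routes that avoid $Y_0$ and all earlier routes.

Cut the routes of $u_n$ at their vertices in $\Sigma$, and discard the pieces that are edges of $\Sigma$. Define $\Gamma_n$ as follows. Join any two rays that meet infinitely often in both directions. For each piece from a channel $C$ to another channel $C'$, add the edge $(C,C')$; here a root counts only as the one-vertex channel whose route it ends. If $u_n\notin\Sigma$, add $(C,\tau)$ for each piece from $C$ to $u_n$, and $(\tau,C)$ for each piece from $u_n$ to $C$. If $u_n\in\Sigma$, join $\tau$ in both directions to one ray containing $u_n$. A route can change rays only along a piece or at a common vertex outside $Y_0$. So each route gives a walk in $\Gamma_n$, and $\Gamma_n$ is a blueprint.

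For infinitely many $n$ we obtain the same blueprint $\Gamma$ and the same answer to whether $u_n\in\Sigma$. Split these $n$ into infinite sets, one for each edge of $\Gamma-\tau$ that needs rungs and one for the teeth. For $n$ in the set of an edge, keep one piece witnessing this edge and contract it to a rung. For $n$ in the set for the teeth, keep $u_n$. If $u_n\notin\Sigma$, also keep one piece for each edge at $\tau$, and apply Lemma~\ref{lem:petal} to the union of these pieces outside $\Sigma$. The result is $(k,\aleph_0)$-typical.
\end{description}

\subsection{The teeth of a typical digraph}
For the converse, let $H$ be $(k,\kappa)$-typical. We choose $\kappa$ teeth $u$ and disjoint sets $B(u)\ni u$ with the following property:
\begin{equation}\label{eq:conn}
\parbox{0.85\textwidth}{If $|X|<k$ and $X$ avoids $B(u)\cup B(u')$, then $u$ reaches $u'$ in $H-X$.}
\end{equation}
A set of fewer than $\ell$ vertices avoids one of any $\ell$ sets $B(u)$. So by Menger's theorem the chosen teeth are $k$-connected in $H$, and hence in $D$.

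If $\kappa$ is uncountable, we take all teeth and let $B(u)$ be the petal of $u$. For regular $\kappa$, the set $X$ misses a vertex of the $k$-set, and \eqref{eq:conn} follows. For singular $\kappa$, it misses a path of each linkage and a petal of each bundle. So in $H-X$ every intact petal of a bundle $i>0$ reaches, and is reached from, every intact petal of bundle $0$. Again \eqref{eq:conn} follows.

Let $\kappa=\aleph_0$. We claim that, for every finite $Y$, all but finitely many teeth have routes that avoid $Y$. By symmetry it suffices to find the paths from channels $C$ to the teeth. We use induction on the distance from $C$ to $\tau$ in $\Gamma$, the case of distance $1$ being clear. Let $(C,C')$ be the first edge of a shortest path to $\tau$. Then $C'$ is a ray, and rungs or common vertices lead from $C$ to vertices arbitrarily far out on $C'$ while avoiding $Y$. Fix one of them, arriving at a vertex $x$ whose tail in $C'$ avoids $Y$. Apply the induction hypothesis to $C'$ and $Y\cup V(C'x)$. If $C'$ is an out-ray, the paths obtained can be reached from $x$ along $C'$. If $C'$ is an in-ray, use for each of these paths a rung or common vertex further out than its start. This proves the claim.

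Choose teeth $u_1,u_2,\dots$ with routes recursively. Let $B_n$ be the set of non-root vertices on the routes of $u_n$. Obtain the finite set $B(u_n)$ from $B_n$ by adding every vertex that lies further out than a vertex of $B_n$ on one ray, and nearer to the root than a vertex of $B_n$ on another. Choose the routes of $u_m$ to avoid all roots, all $B(u_n)$ with $n<m$, and the segments $Cx$ for all rays $C$ and all vertices $x\in C$ in these sets. Then the sets $B(u_n)$ are disjoint.

For $n<m$ we define walks $W_1,\dots,W_k$ from $u_n$ to $u_m$. If $P_i$ is inner, then $W_i$ takes the route from $u_n$ to $P_i$, follows $P_i$, and takes the route from $P_i$ to $u_m$. Otherwise $P_i$ and $Q_i$ have a common root by (C1). Then $W_i$ takes the route to $Q_i$, follows $Q_i$ to this root, follows $P_i$, and takes the route to $u_m$.

Outside $B_n\cup B_m$, two of these walks can meet only in a vertex where $W_i$ follows $P_i$ and $W_j$ follows $Q_j$, with $i\ne j$. Then $P_i$ is inner by (C1), and so this vertex lies in $B(u_n)$. Hence a set $X$ as in \eqref{eq:conn} misses some $W_i$. Walks from $u_m$ to $u_n$ are obtained by reversing all edges and exchanging the roles of the $P_i$ and the $Q_i$. \qed

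\section{The necessity of all types in Theorem~\ref{thm:one}}\label{sec:nec}

For each type we choose a digraph $D$ of that type in which the double paths of the bundles are trivial, and we let $U$ be its set of teeth. Let $H$ be a butterfly minor of $D$ from the list in Theorem~\ref{thm:one} with all teeth in $U$. We show that $H$ has the same type as $D$.

For type (S) take $\cD(K_{1,\kappa})$. It has neither a ray nor two disjoint cycles, while every other type has one of the two.

For the other types, let $G$ be the union of a model of $H$. Call a bundle of $D$ \emph{active} if it contains uncountably many teeth of $H$. Infinitely many bundles are active. If an active bundle goes from $s$ to $t$, then $s$ lies in an out-tree and $t$ in an in-tree by Observation~\ref{obs:rigid}. So each tooth of $H$ in this bundle has just one in-neighbour and one out-neighbour, given by the branch sets of $s$ and $t$.

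\begin{description}
\item[If $D$ is of type (F$j$)] The vertices of $D$ that carry active bundles are roots, and each lies in uncountably many $2$-cycles of $H$. So $H$ is of some type (F$j'$), which settles the case $\lambda>\aleph_0$.

For $\lambda=\aleph_0$, build $D$ on the example $D^0$ of type (R$j$) from Theorem~\ref{thm:reich}. Let $H^0$ be the digraph of type (R$j'$) underlying $H$. All but countably many teeth of $H$ lie in active bundles, so the teeth of $H^0$ are teeth of $D^0$. The model of $H^0$ can use a vertex of $U$ only as the entire branch set of a leaf that is not a tooth, that is, of the first vertex of a spine. Deleting this vertex, and suppressing its neighbour if that lies on a triangle, does not change the type. So we may assume that $H^0$ is a butterfly minor of $D^0$, and hence $j'=j$.

\item[If $D$ is of type (B1)] Take the version with an out-ray. As $D$ has no two disjoint cycles, $H$ is of type (S) or (B1). In type (S) all teeth are leaves. Then the ends $s$ and $t$ of the second active bundle lie in one branch set, which thus contains a $t$--$s$ path. This path crosses the first active bundle, contrary to Observation~\ref{obs:rigid}.

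\item[If $D$ is of type (B2) or (B3)] As $G$ is strongly connected, it contains all edges outside bundles that lie beyond the first active bundle. By Observation~\ref{obs:rigid}, the ends $s,t$ of all late active bundles are roots. In type (B2), so are their neighbours outside the bundle. Hence $H$ has infinitely many bundles with distinct ends, and the distance from $t$ to $s$ is the same in $H$ as in $D$. This distance is $2$ for all bundles in type (B2) and $1$ for all bundles in types (B3) and (B4), while it tends to infinity in type (B1). It remains to note that type (B4) has two disjoint rays and type (B3) does not.

\item[If $D$ is of type (B4)] Here $G$ contains tails of both rays and infinitely many edges $(c_i,a_i)$. Let $i$ be large. By Observation~\ref{obs:rigid}, no branch set contains the edge $(c_i,a_i)$ or a path through the $i$th bundle. Each of the two rays has infinitely many vertices of in-degree at least $2$ in $G$, and infinitely many of out-degree at least $2$. So infinitely many of its edges lie in no branch set. Far out, therefore, each branch set meets at most one of the rays, and it does so in a finite segment. Thus $H$ has two disjoint rays and a bundle with distinct ends. Only type (B4) has both. \qed
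\end{description}

\section{Proof of Theorem~\ref{thm:three}}\label{sec:three}

\subsection{Upper bounds}
For $k=1$ we use Theorems~\ref{thm:reich} and~\ref{thm:one}. By the pigeonhole principle we can discard teeth and bundles so that the following holds. The double paths attached in any one role are all trivial or all non-trivial. All triangles in (R5) and (F5), and all bundles in (B3), point the same way. The bundles have sizes $\kappa_0,\kappa_1,\dots$ in this order. Now delete or contract whatever served only the discarded parts, including the initial part of a spine. What remains is a stretching of one of finitely many digraphs.

For general $k$ we use Theorem~\ref{thm:two} and the $k$-connected teeth found in its proof. Up to stretching there are only finitely many petals, counted with their tooth and attachments. So in a bundle of regular size we may keep petals of one kind only. This gives a finite bound for regular uncountable $\kappa$.

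If $\aleph_0<\lambda<\kappa$, then the channels and arms are finite. So there are only countably many possibilities for an arm, its position relative to the channels, and its kind of petal. We keep $\lambda$ arms that agree in these respects. The minor is then determined up to stretching by a finite amount of data, which gives $b(k,\kappa)\le\aleph_0$. If $\cf\kappa=\aleph_0$, it is determined by a countable amount of data, which gives $b(k,\kappa)\le2^{\aleph_0}$.

\subsection{Lower bounds}
Let $k\ge2$. For a digraph $H$, let $N(H)$ be the digraph formed by those edges of $H$ that lie in no $2$-cycle. Stretching $H$ does not change $N(H)$.

A \emph{ladder} has layers $\{t\}\times\mathbb Z_k$ for $t=0,1,\dots$. The \emph{step} from layer $t$ to layer $t+1$ has forward edges from $(t,j)$ to $(t+1,j)$. Its backward edges go from $(t+1,j)$ to $(t,j)$ if the step is \emph{straight}, and to $(t,j+1)$ if it is \emph{twisted}. A twisted step is weakly connected and has no $2$-cycle.

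In the examples below, each vertex of $U$ is joined by $2$-cycles to all vertices of one layer. Any two such layers are joined by a linkage in each direction, so $U$ is $k$-connected. Let $H$ be a butterfly minor whose teeth form a subset of $U$ of size $\kappa$ that is $k$-connected in $H$. If a step has at least $k$ teeth of $H$ on either side, then the model contains all $2k$ edges of this step. By Observation~\ref{obs:rigid}, the vertices of a layer between two such steps are roots.

\begin{description}
\item[If $\cf\kappa=\aleph_0$] Let $M=\{m_0<m_1<\dots\}$ be an infinite set of integers greater than $2k$. Form an infinite ladder from consecutive blocks. The $n$th block consists of a straight step, $m_n$ twisted steps and another straight step. Attach $\kappa_n$ vertices of $U$ to its last layer, or one vertex if $\kappa=\aleph_0$.

Then $H$ contains all but finitely many steps. So for all large $n$, the $m_n$ twisted steps form a weak component of $N(H)$, which has $k(m_n+1)$ vertices and a path of length greater than $2k$. Apart from finitely many, every other weak component consists of vertices of one layer and pairwise non-adjacent vertices attached to that layer. Such a component has no path of length greater than $2k$. Hence $N(H)$ determines $M$ up to finitely many elements. So each member of $\cH$ serves only countably many sets $M$, and $b(k,\kappa)\ge2^{\aleph_0}$.

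\item[If $\aleph_0<\lambda<\kappa$] For $m\ge3$, take $\lambda$ ladders of $m$ twisted steps each and identify their first layers. Attach $\kappa_i$ vertices of $U$ to the last layer of the $i$th ladder. Some ladder has infinitely many teeth of $H$ on either side, so $N(H)$ has a path of length $m-2$. On the other hand, the lengths of the paths in this digraph are bounded, and hence so are those in $H$. Thus the maximum length of a path in $N(H)$ is finite and at least $m-2$. So each member of $\cH$ serves only finitely many $m$, and $b(k,\kappa)\ge\aleph_0$. \qed
\end{description}

\end{document}
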